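\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\title{Counting hypergraph matchings via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider matchings with activity $\lambda$ in hypergraphs whose degrees are at most $k+1$ and whose hyperedges have at most $d+1$ vertices. Let $\lambda_c=\frac{d^d}{k(d-1)^{d+1}}$. Song, Yin and Zhao proved that for $\lambda<\lambda_c$ strong spatial mixing holds at an exponential rate and the partition function has an FPTAS. For $\lambda=\lambda_c$ they obtained a polynomial rate and a PTAS for the log-partition function.

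We give a short, self-contained proof of this theorem with the same decay rates. One application of H\"older's inequality shows that a step of the standard recursion turns an error $\eps$ into an error $\rho(\eps-c\eps^3)$. Below the threshold $\rho<1$. At the threshold $\rho=1$, and the decay comes from the cubic term.
\end{abstract}

\section{Introduction}

The partition function of a statistical physics model can often be approximated efficiently when distant parts of the system are nearly independent. Two classical examples are the \emph{hardcore model}, on the independent sets of a graph, and the \emph{monomer-dimer model}, on its matchings. For the first, Weitz~\cite{Weitz} gave an FPTAS on graphs of maximum degree $d+1$ at every activity below the uniqueness threshold $d^d/(d-1)^{d+1}$. The second has no phase transition~\cite{HL}, and Bayati et al.~\cite{BGKNT} gave an FPTAS on bounded-degree graphs at every activity.

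\emph{Hypergraph matchings} contain both examples. A matching of a hypergraph $\cH=(V,E)$ is a set $M\subseteq E$ of pairwise disjoint hyperedges. For an activity $\lambda>0$, the \emph{partition function} and the \emph{Gibbs measure} are
\[
Z(\cH)=\sum_{M}\lambda^{|M|}
\qquad\text{and}\qquad
\mu_{\cH}(M)=\frac{\lambda^{|M|}}{Z(\cH)}.
\]
Suppose that hyperedges have size at most $d+1$ and vertices have degree at most $k+1$. Then $k=1$ gives the hardcore model and $d=1$ gives the monomer-dimer model. The uniqueness threshold is
\[
\lambda_c=\frac{d^d}{k(d-1)^{d+1}},
\]
which is read as $\infty$ when $d=1$.

\paragraph*{Our results.}
We give a new proof of the main theorem of Song, Yin and Zhao.

\begin{theorem}[{\cite[Theorem 1.2]{SYZ}}]\label{thm-main}
Fix integers $d,k\ge1$ and an activity $\lambda>0$. Consider matchings in hypergraphs with hyperedge sizes at most $d+1$ and degrees at most $k+1$.
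\begin{itemize}
\item For $\lambda<\lambda_c$, strong spatial mixing holds with an exponential rate, and $Z$ admits an FPTAS.
\item For $\lambda=\lambda_c$, strong spatial mixing holds with a polynomial rate, and $\log Z$ admits a PTAS.
\end{itemize}
\end{theorem}

The rates at distance $\ell$ are $O(\rho^\ell)$ and $O(\ell^{-1/2})$, where $\rho$ is the absolute value of the derivative of the tree recursion at its fixed point. These are the rates proved in~\cite{SYZ}. For accuracy $\gamma$, the PTAS needs recursion depth $O(\gamma^{-2})$, slightly less than the $O(\gamma^{-2}\log^2\frac1\gamma)$ used there.

\paragraph*{Discussion.}
The proof in~\cite{SYZ} first constructs a self-avoiding walk tree for hypergraphs. It then compares every subtree with the regular hypertree, by a simultaneous induction on two ratios. Finally it analyzes the second iterate of the regular recursion, separately below and at the threshold.

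Here the first stage is replaced by a telescoping product, and the other two by Lemma~\ref{lem-contraction}. The recursion is a sum of at most $k$ products of at most $d$ factors. We compare two evaluations of it through a \emph{linear} inequality $y\le tx+\eps$. Linear inequalities can be added, so only a single product has to be considered, and H\"older's inequality handles that product. No case distinction between $\lambda<\lambda_c$ and $\lambda=\lambda_c$ is needed in the lemma.

\paragraph*{Remark on exposition.}
We work with matchings throughout, whereas the proofs in~\cite{SYZ} use independent sets of the dual hypergraph. That paper also proves the extremality of the regular hypertree at every activity, a hardness result, and a criterion for local convergence. Those separate statements are neither used nor reproved here.

\paragraph*{Related works.}
Special cases with $\lambda=1$ were treated before~\cite{SYZ} in~\cite{KRS,DKRS,LL}. The recursion of Section~\ref{sec-recursion} is not new. For graphs it goes back to Heilmann and Lieb~\cite{HL} and Godsil~\cite{Godsil}, and for hypergraphs it is a form of the recursions of Liu and Lu~\cite{LL} and of~\cite{SYZ}. Obtaining an algorithm by truncation is the method of~\cite{Weitz,BGKNT}.

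The closest earlier analysis is that of Restrepo, Shin, Tetali, Vigoda and Yang~\cite{RSTVY}, who simplified Weitz's proof for $k=1$ and $\lambda<\lambda_c$. They bound the gradient of the recursion in a coordinate which, up to an affine change, is $\log(1+(d+1)x)$. Our notion of closeness is closeness in this coordinate, and the choice is due to them. Other potential functions appear in~\cite{SST,LLY}. Extracting $\lambda_c$ from the AM--GM inequality on $d+1$ terms is also a known device; see, for example, Chen and Jiang~\cite{CJ}.

A uniform gradient bound gives no decay at $\lambda_c$, because the derivative at the fixed point has absolute value $1$ in every smooth coordinate. Like Weitz, we therefore compare two evaluations directly. Our contribution is to write this comparison as a linear inequality and propagate it by H\"older's inequality, which preserves the cubic gain needed at $\lambda_c$. For the Glauber dynamics of the critical hardcore model, see~\cite{CCYZ,CJ}.

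\section{Preliminaries}\label{sec-prelim}

Fix $d,k\ge 1$ and a finite activity $0<\lambda\le\lambda_c$. Implied constants depend only on these three parameters. All hypergraphs are finite, have degrees at most $k+1$, and have nonempty hyperedges of size at most $d+1$. Repeated hyperedges are allowed. The distance $\dist$ between hyperedges is measured in the graph on $E$ that joins two hyperedges when they intersect.

A \emph{configuration} on $\Lambda\subseteq E$ is a map $\sigma\in\{0,1\}^\Lambda$ whose \emph{occupied} hyperedges $\sigma^{-1}(1)$ form a matching. Let $p_e^\sigma$ be the probability under $\mu_\cH$ that $e\in M$, given $M\cap\Lambda=\sigma^{-1}(1)$.

\begin{definition}
The model has \emph{strong spatial mixing} with rate $\delta(\cdot)$ on $\cH$ if
\[
|p_e^\sigma-p_e^\tau|\le\delta(\dist(e,\Delta))
\]
for all $e\in E$ and all configurations $\sigma,\tau$ on a common set $\Lambda$, where $\Delta=\{f\in\Lambda:\sigma(f)\ne\tau(f)\}$.
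\end{definition}

On an infinite hypergraph one requires the same bound in every finite region. Our rate does not depend on $\cH$, so this case is covered as well.

The function $r\mapsto rd^d/(d-r)^{d+1}$ increases from $0$ to $\infty$ on $(0,d)$. Hence there is a unique $\rho\in(0,d)$ with
\begin{equation}\label{eq-rho}
k\lambda\,(d-\rho)^{d+1}=\rho\, d^d .
\end{equation}
We have $\rho<1$ if $\lambda<\lambda_c$, and $\rho=1$ if $\lambda=\lambda_c$. (To compare with~\cite{SYZ}, note that $\hat x=\rho/(d-\rho)$ is the fixed point of $x\mapsto k\lambda(1+x)^{-d}$, and the derivative there is $-d\hat x/(1+\hat x)=-\rho$.) We also set
\[
B=1+(d+1)k\lambda
\qquad\text{and}\qquad
c=\frac{d-1}{6B^3}.
\]
The case $\lambda=\lambda_c$ occurs only for $d\ge2$, and then $c>0$.

We use H\"older's inequality in the following form. If $a_j,b_j\ge0$ and $a_j+b_j>0$ for $0\le j\le d$, then
\begin{equation}\label{eq-holder}
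\Big(\prod_{j=0}^d a_j\Big)^{\frac1{d+1}}+\Big(\prod_{j=0}^d b_j\Big)^{\frac1{d+1}}
\le\Big(\prod_{j=0}^d (a_j+b_j)\Big)^{\frac1{d+1}}.
\end{equation}
To prove it, apply AM--GM to the numbers $\frac{a_j}{a_j+b_j}$ and to the numbers $\frac{b_j}{a_j+b_j}$, and add the results.

\section{The hypergraph recursion}\label{sec-recursion}

For $S\subseteq V$, let $\cH-S$ be obtained by deleting every hyperedge that meets $S$, and write $\cH-w$ for $\cH-\{w\}$. Let $\cH\setminus e$ be obtained by deleting only the hyperedge $e$. Fix a linear order on $V$ and put $S_{<w}=\{w'\in S:w'<w\}$. Define
\[
\pi(\cH,S)=\frac{Z(\cH-S)}{Z(\cH)},\qquad
x(\cH,w)=\frac{Z(\cH)}{Z(\cH-w)}-1,\qquad
R(\cH,e)=\frac{Z(\cH)}{Z(\cH\setminus e)}-1.
\]
These are the probability that no vertex of $S$ is covered by $M$, the odds that $w$ is covered, and the odds that $e\in M$.

\begin{proposition}\label{prop-recursion}
The following identities hold:
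\begin{align}
\pi(\cH,S)&=\prod_{w\in S}\frac1{1+x(\cH-S_{<w},w)},\label{eq-pi}\\
x(\cH,w)&=\lambda\sum_{e\ni w}\pi(\cH-w,\,e\setminus\{w\}),\label{eq-x}\\
R(\cH,e)&=\lambda\,\pi(\cH\setminus e,\,e).\label{eq-R}
\end{align}
\end{proposition}

\begin{proof}
The product in~\eqref{eq-pi} telescopes. The matchings that contain $e$ have total weight $\lambda Z(\cH-e)$. Therefore
\[
Z(\cH)=Z(\cH-w)+\lambda\sum_{e\ni w}Z(\cH-e)
\quad\text{and}\quad
Z(\cH)=Z(\cH\setminus e)+\lambda Z(\cH-e),
\]
which give~\eqref{eq-x} and~\eqref{eq-R}.
\end{proof}

We truncate the recursion as follows. Put $x_0=0$. Given $x_\ell$, define $\pi_\ell$ by using $x_\ell$ on the right of~\eqref{eq-pi}. Then define $x_{\ell+1}$ and $R_\ell$ by using $\pi_\ell$ on the right of~\eqref{eq-x} and~\eqref{eq-R}, respectively. We need two properties.
\begin{itemize}
\item \emph{Degree.} When~\eqref{eq-pi} is substituted into~\eqref{eq-x} or~\eqref{eq-R}, every resulting term $x(\cH',w')$ has $\deg_{\cH'}(w')\le k$. Indeed, the hyperedge $e$ through which $w'$ was reached has been deleted.
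\item \emph{Locality.} The value $R_\ell(\cH,e)$ is determined by the hyperedges within distance $\ell$ of $e$. Indeed, each of the $\ell$ levels of~\eqref{eq-x} passes from a hyperedge to hyperedges that intersect it.
\end{itemize}

\section{Strong spatial mixing}\label{sec-ssm}

This section bounds the truncation error and deduces the mixing statements of Theorem~\ref{thm-main}. For $\ell\ge1$ let
\[
\eta_\ell=(d+1)^2\cdot
\begin{cases}
k\lambda\rho^\ell&\text{if }\lambda<\lambda_c,\\
(2c\ell)^{-1/2}&\text{if }\lambda=\lambda_c.
\end{cases}
\]

\begin{theorem}\label{thm-ssm}
For every hypergraph $\cH$, hyperedge $e$ and integer $\ell\ge1$,
\begin{equation}\label{eq-truncation}
|\log R(\cH,e)-\log R_\ell(\cH,e)|\le\eta_\ell .
\end{equation}
Moreover, $|p_e^\sigma-p_e^\tau|\le\eta_\ell/2$ whenever $\sigma$ and $\tau$ differ only at distance at least $\ell+2$ from $e$.
\end{theorem}

Errors are measured in the following way.

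\begin{definition}
Let $\eps>0$ and $t=1+(d+1)\eps$. Two numbers $x,y\ge0$ are \emph{$\eps$-close} if
\[
y\le tx+\eps\qquad\text{and}\qquad x\le ty+\eps .
\]
\end{definition}

Equivalently, $1+(d+1)x$ and $1+(d+1)y$ are within a factor $t$ of each other. Since $1+\eps=t-d\eps$, the inequality $y\le tx+\eps$ can also be written as
\begin{equation}\label{eq-close}
\frac{1+y}{1+x}+\frac{d\eps}{1+x}\le t.
\end{equation}

By~\eqref{eq-pi} and~\eqref{eq-x}, one step of the recursion at a vertex of degree at most $k$ is a map
\[
F(\vec x)=\lambda\sum_{i=1}^{k'}\prod_{j=1}^{d_i}\frac1{1+x_{ij}},
\qquad 0\le k'\le k,\quad 0\le d_i\le d.
\]

\begin{lemma}\label{lem-contraction}
Let $0<\eps\le k\lambda$ and $\eps'=\rho(\eps-c\eps^3)$. Then $0<\eps'\le\eps$. If $x_{ij}$ and $y_{ij}$ are $\eps$-close for all $i,j$, then $F(\vec x)$ and $F(\vec y)$ are $\eps'$-close.
\end{lemma}

\begin{proof}
Write $h=\eps-c\eps^3$, so that $\eps'=\rho h$. Write $t=1+(d+1)\eps=u^{d+1}$ with $u>1$.

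We begin with an estimate on these parameters. The polynomial
\[
g(z)=\tfrac{d-1}{d+1}(z^{d+1}-1)-z^d+z
\]
satisfies $g(1)=g'(1)=0$ and $g''(z)=d(d-1)z^{d-2}(z-1)\ge d(d-1)(z-1)$ for $z\ge1$. Also $\eps=\int_1^u z^d\,\mathrm{d}z\le B(u-1)$, because $u^d\le t\le B$. Hence
\[
(d-1)\eps-u^d+u=g(u)\ge \tfrac16d(d-1)(u-1)^3\ge dc\eps^3,
\]
that is, $u^d-u+\eps\le dh$. In particular $h>0$, and so $0<\eps'\le h\le\eps$. Write $t'=1+(d+1)\eps'=v^{d+1}$ with $1<v\le u$. Then $u-v\le\int_v^u z^d\,\mathrm{d}z=\eps-\eps'$, and therefore
\begin{equation}\label{eq-scalar}
u^d-v\le u^d-u+\eps-\eps'\le(d-\rho)h .
\end{equation}

Now fix $i$, and let $P=\prod_j(1+x_{ij})^{-1}$ and $Q=\prod_j(1+y_{ij})^{-1}$. We may assume that $d_i=d$, by adding pairs $x_{ij}=y_{ij}=0$. We claim that
\begin{equation}\label{eq-product}
\lambda P\le t'\lambda Q+\eps'/k .
\end{equation}
This is clear if $P\le t'Q$. Otherwise apply~\eqref{eq-holder} with
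\[
(a_0,b_0)=\Big(\frac{t'Q}{P},\ 1-\frac{t'Q}{P}\Big),
\qquad
(a_j,b_j)=\Big(\frac{1+y_{ij}}{1+x_{ij}},\ \frac{d\eps}{1+x_{ij}}\Big)\quad(1\le j\le d).
\]
Here $\prod_{j=0}^d a_j=t'$ and $\prod_{j=0}^d b_j=(d\eps)^d(P-t'Q)$. Moreover $a_0+b_0=1$, and $a_j+b_j\le t$ for $j\ge1$ by~\eqref{eq-close}. Thus
\[
v+\big((d\eps)^d(P-t'Q)\big)^{\frac1{d+1}}\le u^d .
\]
Using~\eqref{eq-scalar} and then~\eqref{eq-rho}, we obtain
\[
k\lambda(P-t'Q)\le\frac{k\lambda(d-\rho)^{d+1}h^{d+1}}{(d\eps)^d}
=\rho h\Big(\frac h\eps\Big)^d\le\eps',
\]
which is~\eqref{eq-product}.

Summing~\eqref{eq-product} over the at most $k$ values of $i$ gives $F(\vec x)\le t'F(\vec y)+\eps'$. The other inequality follows by exchanging $\vec x$ and $\vec y$.
\end{proof}

\paragraph*{The decay rate.}
Let $\eps_0=k\lambda$ and $\eps_{\ell+1}=\rho(\eps_\ell-c\eps_\ell^3)$. By Lemma~\ref{lem-contraction}, this sequence stays in $(0,k\lambda]$. Clearly $\eps_\ell\le k\lambda\rho^\ell$. When $\lambda=\lambda_c$, we have
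\[
\eps_{\ell+1}^{-2}=\eps_\ell^{-2}(1-c\eps_\ell^2)^{-2}\ge\eps_\ell^{-2}+2c,
\]
so $\eps_\ell\le(2c\ell)^{-1/2}$. In both cases $(d+1)^2\eps_\ell\le\eta_\ell$ for $\ell\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm-ssm}]
We first show that $x(\cH,w)$ and $x_\ell(\cH,w)$ are $\eps_\ell$-close whenever $\deg_\cH(w)\le k$. For $\ell=0$ this holds because $0\le x(\cH,w)\le k\lambda$ by~\eqref{eq-x}. The induction step is Lemma~\ref{lem-contraction}, since by the degree property the induction hypothesis applies to all arguments of $F$.

By~\eqref{eq-close}, the numbers $1+x(\cH,w)$ and $1+x_\ell(\cH,w)$ are then within a factor $1+(d+1)\eps_\ell$ of each other. Expanding~\eqref{eq-R} by~\eqref{eq-pi} produces at most $d+1$ such terms. Hence
\[
|\log R(\cH,e)-\log R_\ell(\cH,e)|\le(d+1)\log\big(1+(d+1)\eps_\ell\big)\le\eta_\ell ,
\]
which is~\eqref{eq-truncation}.

Now let $\sigma,\tau$ be configurations on $\Lambda$ that differ only at distance at least $\ell+2$ from $e$. Obtain $\cH_\sigma$ by deleting the hyperedges of $\Lambda$ and all hyperedges that meet one occupied by $\sigma$. Conditioned on $\sigma$, the matching $M\setminus\Lambda$ has law $\mu_{\cH_\sigma}$. Whether a hyperedge survives depends only on the configuration within distance $1$ of it. So, among the hyperedges within distance $\ell$ of $e$ in $\cH$, the same ones survive in $\cH_\sigma$ and in $\cH_\tau$.

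If $e$ survives in neither, then $p_e^\sigma=p_e^\tau$: both equal $\sigma(e)=\tau(e)$ if $e\in\Lambda$, and both are $0$ otherwise. Suppose that $e$ survives in both. Deletions do not shorten distances, so locality gives $R_\ell(\cH_\sigma,e)=R_\ell(\cH_\tau,e)$. By~\eqref{eq-truncation},
\[
|\log R(\cH_\sigma,e)-\log R(\cH_\tau,e)|\le2\eta_\ell .
\]
The probability $p=R/(1+R)$ has derivative $p(1-p)\le\frac14$ with respect to $\log R$. Therefore $|p_e^\sigma-p_e^\tau|\le\eta_\ell/2$.
\end{proof}

\section{Approximation algorithms}\label{sec-algorithms}

For $0<\gamma<1$, a \emph{$\gamma$-approximation} of $A\ge0$ is a number between $(1-\gamma)A$ and $(1+\gamma)A$.

\begin{theorem}\label{thm-algorithm}
Let $\cH$ have $m\ge1$ hyperedges.
\begin{itemize}
\item If $\lambda<\lambda_c$, a $\gamma$-approximation of $Z(\cH)$ can be computed deterministically with
\[
O\Big(m\,(m/\gamma)^{\log(kd)/\log(1/\rho)}\log(2m/\gamma)\Big)
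\]
arithmetic operations.
\item If $\lambda=\lambda_c$, a $\gamma$-approximation of $\log Z(\cH)$ can be computed deterministically with $m\,(kd)^{O(1/\gamma^2)}$ arithmetic operations and one evaluation of a logarithm.
\end{itemize}
\end{theorem}

\begin{proof}
List the hyperedges as $e_1,\dots,e_m$ and let $\cH_i=(V,\{e_1,\dots,e_i\})$. The definition of $R$ gives $Z=Z(\cH)=\prod_{i=1}^m(1+R(\cH_i,e_i))$. The algorithm computes
\[
\hat Z=\prod_{i=1}^m\big(1+R_\ell(\cH_i,e_i)\big).
\]
By the degree property, this takes $O(m\ell(kd)^\ell)$ operations.

Let $T=\exp(\eta_\ell)$. By~\eqref{eq-truncation}, each $R_\ell(\cH_i,e_i)$ is within a factor $T$ of $R(\cH_i,e_i)$. For $r\ge0$ we have $1+Tr\le T(1+r)$, and also $1+Tr\le(1+r)^T$ by Bernoulli's inequality. Applying these in both directions gives
\[
T^{-m}Z\le\hat Z\le T^mZ
\qquad\text{and}\qquad
T^{-1}\log Z\le\log\hat Z\le T\log Z .
\]
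If $\lambda<\lambda_c$, choose $\ell=\log(m/\gamma)/\log(1/\rho)+O(1)$ so that $m\eta_\ell\le\gamma/2$, and output $\hat Z$. If $\lambda=\lambda_c$, choose $\ell=O(\gamma^{-2})$ so that $\eta_\ell\le\gamma/2$, and output $\log\hat Z$. Since $\exp(\pm\gamma/2)\in[1-\gamma,1+\gamma]$, the output is a $\gamma$-approximation in each case.
\end{proof}

When $\lambda$ is rational, as $\lambda_c$ is, the formula for $\hat Z$ can be evaluated exactly with integers whose length is linear in the size of the formula. The bit complexity is then polynomial in the bounds above. Theorems~\ref{thm-ssm} and~\ref{thm-algorithm} together give Theorem~\ref{thm-main}.

\begin{thebibliography}{99}

\bibitem{BGKNT}
M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair, and P.~Tetali.
Simple deterministic approximation algorithms for counting matchings.
In \emph{STOC}, 2007.

\bibitem{CCYZ}
X.~Chen, Z.~Chen, Y.~Yin, and X.~Zhang.
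Rapid mixing at the uniqueness threshold.
arXiv:2411.03413.

\bibitem{CJ}
Z.~Chen and T.~Jiang.
Improved mixing of critical hardcore model.
arXiv:2505.07515, version of January 2026.

\bibitem{DKRS}
A.~Dudek, M.~Karpinski, A.~Ruci\'nski, and E.~Szyma\'nska.
Approximate counting of matchings in $(3,3)$-hypergraphs.
arXiv:1402.6190.

\bibitem{Godsil}
C.~D.~Godsil.
Matchings and walks in graphs.
\emph{J. Graph Theory} 5 (1981), 285--297.

\bibitem{HL}
O.~J.~Heilmann and E.~H.~Lieb.
Theory of monomer-dimer systems.
\emph{Comm. Math. Phys.} 25 (1972), 190--232.

\bibitem{KRS}
M.~Karpinski, A.~Ruci\'nski, and E.~Szyma\'nska.
Approximate counting of matchings in sparse uniform hypergraphs.
arXiv:1204.5335.

\bibitem{LLY}
L.~Li, P.~Lu, and Y.~Yin.
Correlation decay up to uniqueness in spin systems.
In \emph{SODA}, 2013. arXiv:1111.7064.

\bibitem{LL}
J.~Liu and P.~Lu.
FPTAS for counting monotone CNF.
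In \emph{SODA}, 2015. arXiv:1311.3728.

\bibitem{RSTVY}
R.~Restrepo, J.~Shin, P.~Tetali, E.~Vigoda, and L.~Yang.
Improved mixing condition on the grid for counting and sampling independent sets.
\emph{Probab. Theory Related Fields} 156 (2013). arXiv:1105.0914.

\bibitem{SST}
A.~Sinclair, P.~Srivastava, and M.~Thurley.
Approximation algorithms for two-state anti-ferromagnetic spin systems on bounded degree graphs.
\emph{J. Stat. Phys.} 155 (2014). arXiv:1107.2368.

\bibitem{SYZ}
R.~Song, Y.~Yin, and J.~Zhao.
Counting hypergraph matchings up to uniqueness threshold.
arXiv:1503.05812.

\bibitem{Weitz}
D.~Weitz.
Counting independent sets up to the tree threshold.
In \emph{STOC}, 2006, 140--149.

\end{thebibliography}

\end{document}
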